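\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Rm}{Rm}

\begin{document}

\title[A quadratic function constricts the fundamental gap]
{A quadratic function constricts the fundamental gap in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khan and Nguyen showed that a Riemannian manifold with one negatively curved
tangent plane contains convex domains for which $(\lambda_2-\lambda_1)D^2$ is
as small as one likes, and that the diameter $D$ can be prescribed if the
curvature is negatively pinched. We give one short proof of both statements in
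all dimensions. The domains are cut out by an explicit convex function, which is
quadratic in the directions normal to a geodesic. Their gap is estimated by an
elementary inequality between Dirichlet eigenvalues, so that no pointwise
control of eigenfunctions is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a convex domain in a Riemannian manifold $(M^n,g)$, and let
\[
0<\lambda_1(\Omega)<\lambda_2(\Omega)\leq\cdots
\]
be its Dirichlet eigenvalues. This paper concerns the \emph{fundamental gap}
$\lambda_2(\Omega)-\lambda_1(\Omega)$, which is the energy needed to excite a
quantum particle confined to $\Omega$. In Euclidean space, the diameter alone
bounds the gap from below. The sharp bound, long known as the fundamental gap
conjecture, is due to Andrews and Clutterbuck \cite{AC}.

\begin{theorem*}[Andrews--Clutterbuck]
Every convex domain $\Omega\subset\R^n$ with finite diameter $D$ has
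$\lambda_2(\Omega)-\lambda_1(\Omega)\geq 3\pi^2/D^2$.
\end{theorem*}

This estimate has been carried over to round spheres, beginning with the work of
Seto, Wang and Wei \cite{SWW}. In hyperbolic space, however, Bourni,
Clutterbuck, Nguyen, Stancu, Wei and Wheeler \cite{BCNSWW} found convex domains
of any given diameter with arbitrarily small gap. Lower bounds there call for
a stronger hypothesis, such as horoconvexity \cite{KT,DENW}. Khan and Nguyen
\cite{KN} then showed that the collapse of the gap does not depend on the
symmetry of hyperbolic space. Our purpose is to give a simpler proof of their
two theorems.

Manifolds are smooth, connected, without boundary and of dimension $n\geq2$.
They need not be complete. A domain is a connected, relatively compact open set.
We use convexity in the strong sense: any two points of the set are joined by
exactly one minimizing geodesic of $M$, and this geodesic lies in the set.

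\begin{theorem}\label{thm:negative}
Let $\gamma$ be a minimizing geodesic segment of length $D>0$ in $(M^n,g)$.
Assume that every tangent plane containing a velocity vector of $\gamma$ has
negative sectional curvature, as happens when the curvature of $M$ is negatively
pinched. Given $\epsilon>0$, one can find a convex domain $\Omega\subset M$ of
diameter $D$ with
\[
\lambda_2(\Omega)-\lambda_1(\Omega)\leq\frac{\epsilon}{D^2}.
\]
\end{theorem}

For small diameters, the remaining curvatures may have either sign as long as
one of them is negative.

\begin{theorem}\label{thm:mixed}
Assume that some tangent plane of $(M^n,g)$ has negative sectional curvature.
Then there is $D_0>0$ such that, given $D\in(0,D_0)$ and $\epsilon>0$, one can
find a convex domain $\Omega\subset M$ of diameter $D$ with
\[
\lambda_2(\Omega)-\lambda_1(\Omega)\leq\frac{\epsilon}{D^2}.
\]
\end{theorem}

These statements contain Theorems 1 and 2 of \cite{KN}. In
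Theorem~\ref{thm:negative} the geodesic need not minimize beyond its endpoints,
so $D$ may equal the diameter of $M$.

The geometric picture behind the proof comes from the earlier papers. The idea of
forming a narrow neck, and reversing the sign of the first eigenfunction across
it, is from \cite{BCNSWW}. From \cite{KN} we take the use of thin domains in Fermi
coordinates, the comparison of the eigenvalues of their slices, the choice of
slices that are thinnest in the negatively curved direction, and the use of a
parameter to balance the two ends. The fact that the slices govern the bottom of
the spectrum of a thin domain is well known \cite{FS,BF}. J\"ackel \cite{J} has
analyzed it in detail for thin convex domains in Hadamard manifolds, in order to
study the effect of convex potentials on the gap. We need only the leading term,
and we include its proof.

The simplification lies in two lemmas. Lemma~\ref{lem:convex} produces a convex
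function by a single computation. It takes the place of the convex hulls and the
barriers for coupled Jacobi equations in \cite{KN}. Lemma~\ref{lem:gap} bounds the
gap in terms of first eigenvalues only. It takes the place of the differential
inequality for the mass of a slice, the gradient estimate of \cite{ATW} and the
pointwise bounds in the neck. Apart from these, we use only textbook Riemannian
geometry and the variational description of eigenvalues.

\section{An overview of the proof}

Put $D=2L$, and let $(x,y)\in\R\times\R^{n-1}$ be Fermi coordinates along a
geodesic of length $2L$. Both theorems are proved using a function of the form
\begin{equation}\label{eq:f}
f(x,y)=\langle A(x)y,y\rangle=\sum_{i=1}^{n-1}a_i(1+b_ix^2)\,y_i^2,
\qquad a_i>0,\quad 1+b_iL^2>0.
\end{equation}
Apart from caps at the ends and a tilt, the domain is $\{f<r^2\}$ with $r$ small.
Its slices are ellipsoids, whose $i$th axis grows with $|x|$ when $b_i<0$.

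Section~\ref{sec:fermi} gives a criterion for $f$ to be convex. Near $x=0$, and in
a suitable frame, it asks only that $b_i$ exceed the sectional curvature of the
$(x,y_i)$-plane. Negative curvature therefore permits a negative $b_i$, and with
it a neck. In Section~\ref{sec:cutoff} we show that the gap is small whenever the
two halves of a domain have equal first eigenvalues and the first eigenvalue of
the neck is far above that of the domain. In Section~\ref{sec:domains} we arrange
both conditions. It then remains to choose $a_i$, $b_i$ and the caps, which is done in
Section~\ref{sec:negative} for negative curvature and in Section~\ref{sec:mixed}
for mixed curvature. The appendix, which is needed only for
Theorem~\ref{thm:negative}, rules out shortcuts through the rest of $M$.

\section{Fermi coordinates and convex functions}\label{sec:fermi}

\subsection{The geodesic equation}

Let $\gamma:[-L,L]\to M$ be a unit-speed minimizing geodesic, prolonged slightly
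as a geodesic. Let $e_0=\gamma',e_1,\dots,e_{n-1}$ be a parallel orthonormal frame
along it. The point $\exp_{\gamma(x)}(\sum y_ie_i)$ has Fermi coordinates $(x,y)$.
By a \emph{tube} we mean a set
\[
T=\{|x|<L+\rho,\ |y|<\rho\}.
\]
Along $\gamma$, the metric agrees with the Euclidean metric $g_0$ of these
coordinates and all Christoffel symbols vanish. We always take $\rho\leq1$ so
small that the coordinates are defined near the compact set $\overline T$, and
that $\frac12g_0\leq g\leq2g_0$ and $A>0$ there.

Let $R(x)$ be the symmetric matrix of $v\mapsto\Rm(v,e_0)e_0$ on $e_0^\perp$. For a
unit vector $v$, the number $\langle R(x)v,v\rangle$ is the sectional curvature of
the plane spanned by $v$ and $e_0$. The Christoffel symbols and their
$x$-derivatives are zero on $\gamma$, so the coordinate formula for the curvature
reduces there to
\[
\partial_{y_j}\Gamma_{00}^0=0,\qquad \partial_{y_j}\Gamma_{00}^i=R_{ij}
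\qquad(1\leq i,j\leq n-1).
\]

Now take any unit-speed geodesic in $T$, denote derivatives along it by dots, and
set
\[
W=\dot x^2|y|^2+|\dot y|^2.
\]
In the geodesic equation, the terms containing $\dot y$ are $O(|y||\dot y|)$, and
linearizing the symbols $\Gamma_{00}^k$ in $y$ costs $O(|y|^2)$. Both errors are
$O(W)$, because $|y|^2\leq2(\dot x^2+|\dot y|^2)|y|^2\leq2W$. Hence
\begin{equation}\label{eq:geodesic}
\ddot x=O(W),\qquad \ddot y=-\dot x^2R(x)y+O(W).
\end{equation}
The implied constants do not depend on the geodesic and remain valid as $\rho$
decreases.

\subsection{A criterion for convexity}

We call a function convex on $T$ if it is convex along every geodesic in $T$.
With $A$ as in \eqref{eq:f}, define a quadratic form on $\R^{n-1}\times\R^{n-1}$ by
\[
Q_x(u,v)=\langle A''u,u\rangle-2\langle Au,Ru\rangle
+4\langle A'u,v\rangle+2\langle Av,v\rangle,
\]
where all matrices are evaluated at $x$.

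\begin{lemma}\label{lem:convex}
Suppose that $Q_x$ is positive definite for $|x|\leq L$. If $\rho$ and $s_0>0$ are
small enough, then the following hold.
\begin{enumerate}[label=(\roman*)]
\item The function $f+sx$ is convex on $T$ for $|s|\leq s_0$.
\item If $R(x)$ is negative definite for $|x|\leq L$, then $f+sx+s'|y|$ is convex
on $T$ for $|s|\leq s_0$ and $0\leq s'\leq s_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a unit-speed geodesic, \eqref{eq:geodesic} gives
\begin{align*}
\ddot f&=\dot x^2\langle A''y,y\rangle+4\dot x\langle A'y,\dot y\rangle
+2\langle A\dot y,\dot y\rangle+2\langle Ay,\ddot y\rangle
+\ddot x\langle A'y,y\rangle\\
&=Q_x(\dot xy,\dot y)+O(|y|W).
\end{align*}
Since $W=|\dot xy|^2+|\dot y|^2$, there is $c>0$ such that $\ddot f\geq cW$ when
$\rho$ is small. As $\ddot x=O(W)$, this proves (i).

For (ii), we may assume that $R$ is negative definite throughout $T$. For $\eta>0$
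put $q=(|y|^2+\eta)^{1/2}$. By the Cauchy--Schwarz inequality and
\eqref{eq:geodesic},
\[
\ddot q=\frac{\langle y,\ddot y\rangle}{q}
+\frac{q^2|\dot y|^2-\langle y,\dot y\rangle^2}{q^3}
\geq\frac{\langle y,\ddot y\rangle}{q}\geq-CW,
\]
with $C$ independent of $\eta$. So $f+sx+s'q$ is convex for a choice of $s_0$
independent of $\eta$, and we let $\eta\to0$.
\end{proof}

\section{Two cut-off functions in the neck}\label{sec:cutoff}

For an open set $U\subset T$, eigenvalues are defined by the min-max principle on
$W^{1,2}_0(U)$, and we write $U^\pm=U\cap\{\pm x>0\}$. The next lemma rests on the
identity behind the IMS localization formula (see \cite{Simon}).

\begin{lemma}\label{lem:gap}
Let $\Omega\subset T$ be a domain whose halves $\Omega^\pm$ are nonempty and
satisfy $\lambda_1(\Omega^+)=\lambda_1(\Omega^-)$. For $\delta>0$, let
$N=\Omega\cap\{|x|<\delta\}$. Then
\[
\big(\lambda_2(\Omega)-\lambda_1(\Omega)\big)
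\big(\lambda_1(N)-\lambda_1(\Omega)\big)\leq\frac{\pi^4}{\delta^4}.
\]
\end{lemma}

\begin{proof}
Let $h>0$ be the first eigenfunction of $\Omega$, and let $\chi$ be Lipschitz.
Testing the equation for $h$ against $\chi^2h$ gives
\[
\int_\Omega|\nabla(\chi h)|^2
=\lambda_1(\Omega)\int_\Omega\chi^2h^2+\int_\Omega|\nabla\chi|^2h^2.
\]
If $U\subset\Omega$ is open and $\chi=0$ on $\Omega\setminus U$, then
$\chi h\in W_0^{1,2}(U)$, and therefore
\begin{equation}\label{eq:cutoff}
\big(\lambda_1(U)-\lambda_1(\Omega)\big)\int_\Omega\chi^2h^2
\leq\int_\Omega|\nabla\chi|^2h^2.
\end{equation}

Let $\omega$ be the function $\pi x/(2\delta)$ truncated to $[-\pi/2,\pi/2]$, so that
$|\nabla\omega|\leq\pi/\delta$. By hypothesis, the first eigenvalue of the disjoint
union $\Omega^+\cup\Omega^-$ is also its second, so it is at least
$\lambda_2(\Omega)$. Apply \eqref{eq:cutoff} first with $\chi=\sin\omega$ and
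$U=\Omega^+\cup\Omega^-$, and then with $\chi=\cos\omega$ and $U=N$:
\begin{align}
\big(\lambda_2(\Omega)-\lambda_1(\Omega)\big)\int_\Omega h^2\sin^2\omega
&\leq\frac{\pi^2}{\delta^2}\int_\Omega h^2\cos^2\omega,\label{eq:sin}\\
\big(\lambda_1(N)-\lambda_1(\Omega)\big)\int_\Omega h^2\cos^2\omega
&\leq\frac{\pi^2}{\delta^2}\int_\Omega h^2\sin^2\omega.\notag
\end{align}
The differences of eigenvalues are nonnegative and the integrals are positive.
Multiplying the two inequalities proves the lemma.
\end{proof}

\section{The domains and a continuity argument}\label{sec:domains}

\subsection{The domains}

The ends of our domains will be capped by a set that does not depend on $r$.

\begin{definition}
An \emph{envelope} is a convex open set $K\subset T\cap\{|x|<L\}$ of diameter $2L$
which contains $\gamma((-L,L))$ and is mapped into itself by
$(x,y)\mapsto(x,\theta y)$ for $0\leq\theta\leq1$. Given an envelope, $r>0$ and
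$t\in[-1,1]$, we set
\[
\Omega_{r,t}=K\cap\{f<r^2w_t(x)\},\qquad w_t(x)=1+\frac{tx}{2L}.
\]
\end{definition}

For $|x|\leq L$, let $\mu(x)$ be the first Dirichlet eigenvalue of the Euclidean
ellipsoid
\[
S_x=\{y\in\R^{n-1}: f(x,y)<1\}.
\]
The function $\mu$ is even. It is continuous by scaling and domain monotonicity.

\subsection{The principal eigenvalue of a thin domain}

\begin{lemma}\label{lem:thin}
Let $K$ be an envelope, $I\subset(-L,L)$ an open interval and $w$ a positive
continuous function on $[-L,L]$. Then the sets
$U_r=K\cap\{x\in I,\ f<r^2w(x)\}$ satisfy
\[
\lim_{r\to0}r^2\lambda_1(U_r)=\inf_I\frac{\mu}{w}.
\]
\end{lemma}

\begin{proof}
On $U_r$ we have $g=g_0+O(r)$. Replacing $g$ by $g_0$ changes all Rayleigh quotients
by a factor $1+O(r)$, so we may work with $g_0$. The slice of $U_r$ over $x$ lies in
$r\sqrt{w(x)}\,S_x$, whose first eigenvalue is $\mu(x)/(r^2w(x))$. Discarding the
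$x$-derivative and integrating over slices gives
$r^2\lambda_1(U_r)\geq\inf_I\mu/w$.

Conversely, fix $x_0\in I$ and $0<\theta<1$. There is an interval $J$ about $x_0$
such that $U_r$ contains the cylinder $J\times\theta r\sqrt{w(x_0)}\,S_{x_0}$ for all
small $r$. Thus
\[
r^2\lambda_1(U_r)\leq\frac{\pi^2r^2}{|J|^2}+\frac{\mu(x_0)}{\theta^2w(x_0)}.
\]
Let $r\to0$, then let $\theta\to1$ and take the infimum over $x_0$.
\end{proof}

\subsection{Balancing the two halves}

\begin{proposition}\label{prop:main}
Let $K$ be an envelope. Suppose that $f+sx$ is convex on $T$ for all small $|s|$,
and that $\mu(L)<\mu(0)$. Then there is a constant $C$ with the following
property. For each small $r$, there is $t\in[-1,1]$ such that $\Omega_{r,t}$ is a
convex domain of diameter $2L$ and
\[
\lambda_2(\Omega_{r,t})-\lambda_1(\Omega_{r,t})\leq Cr^2.
\]
\end{proposition}

\begin{proof}
For small $r$, each $\Omega_{r,t}$ is a sublevel set in $K$ of the convex function
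$f-r^2tx/(2L)$, so it is a convex domain. It lies in $K$ and contains
$\gamma((-L,L))$, so its diameter is $2L$. Let $\mu_*=\min\mu$. Since
$\mu_*<\mu(0)$, the minimum is attained at a pair of points $\pm x_*$ with $x_*>0$.

\smallskip
\textbf{Choosing $t$.} For fixed $r$, the eigenvalues $\lambda_1(\Omega_{r,t}^\pm)$
are continuous in $t$. Indeed, $w_{t'}\geq(1-|t-t'|)w_t$, so for $t'$ near $t$ the map
$(x,y)\mapsto(x,\sqrt{1-|t-t'|}\,y)$ sends $\Omega^\pm_{r,t}$ into
$\Omega^\pm_{r,t'}$, and vice versa. This map changes Rayleigh quotients by a
factor that tends uniformly to $1$ as $t'\to t$.

At $t=1$, Lemma~\ref{lem:thin} gives
\[
\lim_{r\to0}r^2\lambda_1(\Omega_{r,1}^+)\leq\frac{\mu_*}{w_1(x_*)}<\mu_*
\leq\lim_{r\to0}r^2\lambda_1(\Omega_{r,1}^-).
\]
At $t=-1$, the same holds with the halves exchanged. So for each small $r$ there
is $t=t(r)$ such that $\Omega=\Omega_{r,t}$ satisfies
$\lambda_1(\Omega^+)=\lambda_1(\Omega^-)$.

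\smallskip
\textbf{Estimating the neck.} Put $w(x)=1+|x|/(2L)$, so that $w_t\leq w$ for all $t$.
Since $\mu(0)>\mu_*$, we can fix $\delta\in(0,L)$ with
$\mu^*:=\inf_{|x|<\delta}\mu/w>\mu_*$. The neck $N=\Omega\cap\{|x|<\delta\}$ lies in
$K\cap\{|x|<\delta,\ f<r^2w\}$. On the other hand, $\Omega$ contains $\Omega_{r,0}^+$
if $t\geq0$ and $\Omega_{r,0}^-$ if $t\leq0$. Applying Lemma~\ref{lem:thin} to these
three sets, none of which depends on $t$, we find
\[
r^2\lambda_1(N)\geq\mu^*-o(1),\qquad r^2\lambda_1(\Omega)\leq\mu_*+o(1).
\]
Hence $\lambda_1(N)-\lambda_1(\Omega)\geq(\mu^*-\mu_*)/(2r^2)$ for small $r$, and
Lemma~\ref{lem:gap} completes the proof.
\end{proof}

\begin{remark*}
The theorems do not require a better rate, but the exponential rate noted in
\cite{KN} follows from \eqref{eq:cutoff} by Agmon's choice of weight \cite{Agmon}.
Define $k>0$ by $8k^2=\lambda_1(N)-\lambda_1(\Omega)$, so that $k\geq c/r$, and take
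$\chi=(e^{k(\delta-|x|)}-1)_+$. Then $|\nabla\chi|^2\leq4k^2(\chi^2+1)$, and
\eqref{eq:cutoff} with $U=N$ gives $\int\chi^2h^2\leq\int h^2$. So the region
$\{|x|<\delta/2\}$ carries at most a fraction $(e^{k\delta/2}-1)^{-2}$ of $\int h^2$.
Now \eqref{eq:sin}, with $\delta/2$ in place of $\delta$, bounds the gap by
$Ce^{-c\delta/r}$.
\end{remark*}

\section{Proof of Theorem \ref{thm:negative}}\label{sec:negative}

Parametrize $\gamma$ on $[-L,L]$, where $2L=D$. By hypothesis, $R(x)$ is negative
definite. Take
\[
f=(1-\beta x^2)|y|^2.
\]
When $\beta=0$, the form $Q_x(u,v)=-2\langle Ru,u\rangle+2|v|^2$ is positive definite
for $|x|\leq L$. Fix $\beta\in(0,L^{-2})$ so small that this remains true, and let
$T$ be a tube given by Lemma~\ref{lem:convex}. The slices $S_x$ are balls, and
$\mu(L)=(1-\beta L^2)\mu(0)<\mu(0)$.

It remains to find an envelope. For small $s\in(0,1)$, let
\[
K=\{(x,y)\in T:\ f+s|y|+s^2|x|<s^2L\}.
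\]
This set contains $\gamma((-L,L))$, is preserved by the contractions
$(x,y)\mapsto(x,\theta y)$, and lies in the double cone
\[
C_s=\{|y|<s(L-|x|)\}.
\]
Two points $z=(x,y)$ and $z'=(x',y')$ of $C_s$ with $x\leq x'$ satisfy
\begin{equation}\label{eq:distance}
d(z,z')\leq|y|+(x'-x)+|y'|\leq s(L+x)+(x'-x)+s(L-x')\leq2L,
\end{equation}
so $K$ has diameter $2L$. Since $R<0$, there are no conjugate points along
$\gamma$. By Lemma~\ref{lem:shortcut} in the appendix, any two points of $K$ are
therefore joined by a unique minimizing geodesic, and it lies in $T$. Both
functions $f+s|y|\pm s^2x$ are convex along it by Lemma~\ref{lem:convex}(ii), so it
lies in $K$. Thus $K$ is an envelope, and Proposition~\ref{prop:main} with $r$ small
proves the theorem. \qed

\section{One negative plane is enough}\label{sec:mixed}

We now prove Theorem~\ref{thm:mixed}. Let $p$ be the base point of a negatively
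curved plane, and let $\gamma$ be a unit-speed geodesic tangent to this plane at
$\gamma(0)=p$. Choose the frame so that $R(0)$ is diagonal, with entries
$\kappa_1,\dots,\kappa_{n-1}$ and $\kappa_1<0$. Fix numbers $b_i$ with
\[
b_i>\kappa_i\quad\text{for all }i,\qquad b_1<0.
\]

\subsection{Choosing the shape of the slices}

Take $a_1=1$ and $a_i=\alpha>0$ for $i\geq2$. Let $\varphi$ be the $L^2$-normalized
first eigenfunction of $S_0$, and set $m_i=\int_{S_0}(\partial_i\varphi)^2$, so that
$\mu(0)=\sum m_i$. Because $S_0$ lies in the slab $\{|y_1|<1\}$, the one-dimensional
Poincar\'e inequality gives $m_1\geq\pi^2/4$. As $\alpha\to0$, the ellipsoid $S_0$
eventually contains any given compact box in this slab, so $\mu(0)\to\pi^2/4$. It
follows that $m_1\to\pi^2/4$ and $m_i\to0$ for $i\geq2$. We may therefore fix
$\alpha$ so that $\sum b_im_i<0$.

For small $x\neq0$, the linear map $y_i\mapsto\sqrt{1+b_ix^2}\,y_i$ sends $S_x$ onto
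$S_0$. Using the pullback of $\varphi$ as a test function, we obtain
\begin{equation}\label{eq:neck}
\mu(x)\leq\sum(1+b_ix^2)m_i=\mu(0)+x^2\sum b_im_i<\mu(0).
\end{equation}

\subsection{Choosing the length}

Since $A'(0)=0$, we have
\[
Q_0(u,v)=2\sum a_i\big((b_i-\kappa_i)u_i^2+v_i^2\big),
\]
which is positive definite. Hence so is $Q_x$ for small $|x|$. Applied to a short
piece of $\gamma$, Lemma~\ref{lem:convex}(i) gives a neighborhood of $p$ on which
$f+sx$ is convex for all small $|s|$. Shrink this neighborhood so that
$d(p,\cdot)^2$ is also smooth and convex on it. Fix $\rho$ so that it contains the
tube $T$ for all small $L$.

Let $K$ be the open metric ball $B(p,L)$. For all small $L$, this ball is convex
\cite[Chapter 3, \S4]{doCarmo} and lies in $T$, and $\gamma|_{[-L,L]}$ is minimizing.
In particular, $K$ has diameter $2L$. The curve $\theta\mapsto(x,\theta y)$ is a
geodesic that leaves $\gamma$ orthogonally. Along it, $d(p,\cdot)^2$ is convex with
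derivative zero at $\theta=0$, so
\[
|x|\leq d\big(p,(x,\theta y)\big)\leq d\big(p,(x,y)\big)
\qquad(0\leq\theta\leq1).
\]
Thus $K$ is an envelope. By \eqref{eq:neck}, Proposition~\ref{prop:main} applies for
every sufficiently small $D=2L$, and taking $r$ small proves
Theorem~\ref{thm:mixed}. \qed

\appendix
\section{Minimizing geodesics stay in the tube}

The following lemma is immediate in a Hadamard manifold, where metric
neighborhoods of a segment are convex. In general, the endpoints of $\gamma$ may be
joined by other minimizing geodesics. This is the reason for the conical ends in
Section~\ref{sec:negative}.

\begin{lemma}\label{lem:shortcut}
Let $\gamma:[-L,L]\to M$ be a minimizing geodesic without conjugate points, and let
$T$ be a tube around it. If $s$ is small, any two points of
$C_s=\{|y|<s(L-|x|)\}$ are joined by a unique minimizing geodesic of $M$, and this
geodesic lies in $T$.
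\end{lemma}

\begin{proof}
Write $p_\pm=\gamma(\pm L)$. We first claim that there is $\eta>0$ with the following
property: if a curve from $p_-$ to $p_+$ begins or ends by following $\gamma$ for a
length $\ell\in(0,2L]$, and its total length is at most $2L+\eta\ell$, then it stays
in $T$.

Suppose not. By symmetry, we may assume that there are unit-speed curves $c_k$ from
$p_-$ to $p_+$ which follow $\gamma$ on $[0,\ell_k]$, have length at most
$2L+\ell_k/k$, and leave $T$. Since $d(p_-,p_+)=2L$, each subarc of $c_k$ is
minimizing up to an error $\ell_k/k$. Stop $c_k$ when it first meets $\partial T$. A
subsequence of the stopped curves converges to a minimizing geodesic $\sigma$ from
$p_-$ to $\partial T$, of length at most $2L$. As $\gamma([-L,L])\subset T$, we have
$\sigma'(0)\neq\gamma'(-L)$, and hence $\ell_k\to0$. For a fixed small $\tau>0$ and
large $k$,
\[
\frac{d(p_-,c_k(\tau))-d(\gamma(-L+\ell_k),c_k(\tau))}{\ell_k}
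\geq\frac{(\tau-\ell_k/k)-(\tau-\ell_k)}{\ell_k}=1-\frac1k.
\]
The distance is smooth near $(p_-,\sigma(\tau))$, so by the first variation formula
the left side tends to $\langle\sigma'(0),\gamma'(-L)\rangle<1$. This contradiction
proves the claim.

Now let $5s\leq\eta$, with $s$ so small that $C_s\subset T$. Take $z=(x,y)$ and
$z'=(x',y')$ in $C_s$ with $x\leq x'$, and put $\ell=\max(L+x,L-x')$. Then
$|y|,|y'|<s\ell$. Consider a curve from $z$ to $z'$ of length less than
$d(z,z')+s\ell$. Join its ends to $\gamma$ by normal segments, and continue along
$\gamma$ to $p_-$ and $p_+$. By the first inequality in \eqref{eq:distance}, the
resulting curve has length at most $2L+5s\ell$, so it stays in $T$. Since
$\overline T$ is compact, a minimizing geodesic from $z$ to $z'$ exists, and every
such geodesic lies in $T$.

Finally, suppose that uniqueness fails along a sequence $s\to0$, and parametrize the
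two competing geodesics on $[0,1]$. What we have proved applies to arbitrarily thin
tubes. So, along a subsequence, both geodesics converge to the same (possibly
constant) subarc of $\gamma$, and their initial velocities have a common limit $v_0$.
As $\gamma$ has no conjugate points, the map that sends $v\in T_zM$ to
$(z,\exp_zv)$ is injective on a neighborhood of $v_0$ in $TM$. The two geodesics
therefore coincide for small $s$, a contradiction.
\end{proof}

\end{document}
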